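\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Sel}{\operatorname{Sel}^{(2)}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newfont{\cyr}{wncyr10 scaled 1200}
\newcommand{\sha}{\mbox{\cyr Sh}}

\begin{document}

\begin{center}
\Large Conics and Quadratic Twists\\ with Small $2$-Selmer Rank
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\textbf{Abstract}\quad
Let $E/\Q$ be an elliptic curve without a rational point of order $2$. We give a short proof of Chang's theorem that many quadratic twists of $E$ have $2$-Selmer rank at most $1$, with the exponents later obtained by Mazur and Rubin. Beyond the classical description of $2$-descent, the proof needs only quadratic reciprocity over $\Q$ and the prime ideal theorem. It uses no duality theorem, no class field theory, and not the Chebotarev density theorem.
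\end{quote}

\section{Introduction}\label{sec:intro}

Let $E$ be the elliptic curve $y^2=f(x)=x^3+ax+b$, where we may take $a,b\in\Z$, and let $\Delta$ be the discriminant of $f$. Write $E_D$ for the twist $Dy^2=f(x)$ and $\Sel(E_D)$ for its $2$-Selmer group. Put $\kappa=1/3$ if $\Delta$ is a square, and $\kappa=2/3$ otherwise. Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{thm:main}
If $E(\Q)[2]=0$, then as $X\to\infty$,
$$\#\{|D|<X : D\text{ square-free},\ \dim\Sel(E_D)\le 1\}\gg_E X/(\log X)^{\kappa}.$$
\end{theorem}

With an unspecified exponent between $0$ and $1$, this is the main theorem of Chang \cite{chang2}. The exponent $\kappa$ is that of Mazur and Rubin \cite[Theorems 1.4 and 1.7]{MR}. If we add Monsky's parity theorem, which plays no part in Theorem \ref{thm:main}, the same argument recovers another of their results over $\Q$; see \cite[Theorem 1.5 and Corollary 1.12]{MR}.

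\begin{corollary}\label{cor:main}
If $E(\Q)[2]=0$, the same lower bound holds for each of the conditions $\dim\Sel(E_D)=0$ and $\dim\Sel(E_D)=1$. If moreover all the groups $\sha(E_D)$ are finite, it holds for the twists with $\rank E_D(\Q)=1$ and $\sha(E_D)[2]=0$.
\end{corollary}

In \cite{chang2}, the curve is first put into a special form by several preliminary twists, and its Selmer rank is then lowered by means of ray class fields, Hecke's reciprocity law and a study of many cases. The count is taken from \cite{chang1}. In \cite{MR}, which contains the simplest earlier proof known to us, Selmer groups are compared by Poitou--Tate duality. (Kramer's congruence is also invoked, but can be avoided in this case.) The twisting prime comes from an analysis of Galois modules and the Chebotarev theorem, and the count from a Tauberian theorem. That proof works over every number field, while ours is written for $\Q$. By far deeper methods, Smith \cite[Theorem 1.5]{smith} has since shown that the twists in Theorem \ref{thm:main} have positive density.

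We keep the plan of \cite{chang2} and \cite{MR}: a twist by one split prime lowers the Selmer rank, and twists by inert primes preserve it. The simplification lies in the three steps that carry out this plan. Duality is replaced by the fact that a conic over $\Q$ cannot fail to have points at exactly one place. The prime is found by making two non-squares of a number field into non-residues at once, with no distinction between cyclic and non-cyclic cubic fields. The count is made by splitting off one large prime factor.

The conic itself is classical, being one of the two quadrics that define a $2$-covering. It represents the obstruction studied by O'Neil \cite{oneil}. Poonen and Rains \cite{PR} treat this obstruction as a quadratic form that vanishes on the local coboundary images, and Klagsbrun, Mazur and Rubin \cite{KMR} apply that form, together with duality, to twists. Our Lemma \ref{lem:conic} is an explicit case of its reciprocity law. Lemmas \ref{lem:prime} and \ref{lem:count} take the place of \cite[Lemmas 3.6 and 4.1]{MR}, and the averaging and counting devices in their proofs are standard.

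Section \ref{sec:selmer} recalls $2$-descent and outlines the argument. Section \ref{sec:lemmas} contains one lemma for each of the three steps. The theorem and the corollary are deduced in Section \ref{sec:proof}.

\section{Computing the $2$-Selmer groups of the twists}\label{sec:selmer}

From now on $E(\Q)[2]=0$, so that $L=\Q[T]/(f)=\Q(\theta)$ is a cubic field, and $D$ denotes a square-free integer. For a place $v$ of $\Q$, let $L_v=L\otimes\Q_v$. We use the same letter for an element and its class modulo squares, and write $\sim$ for equality of classes. When $f$ has roots $z_1,z_2,z_3$ in a field $k$, the image of $\gamma\in L\otimes k$ under $\theta\mapsto z_i$ is denoted by $\gamma_i$. Thus $\gamma_1\gamma_2\gamma_3$ is the norm of $\gamma$.

We use the following classical description of $2$-descent; see \cite{schaefer1,schaefer2}, applied to the model $y^2=x^3+aD^2x+bD^3$. There is a homomorphism $E_D(\Q_v)\to L_v^*/L_v^{*2}$ with kernel $2E_D(\Q_v)$, which sends a point $(x,y)$ of $Dy^2=f(x)$ with $y\neq0$ to $D(x-\theta)$. If $W_v(D)$ is its image, the Selmer group is the finite group
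\begin{equation}\label{eq:selmer}
\Sel(E_D)=\{\gamma\in L^*/L^{*2} : N_{L/\Q}(\gamma)\sim1,\ \gamma\in W_v(D)\text{ for all }v\}.
\end{equation}
Each coset of $2E_D(\Q_v)$ is infinite, so it contains an affine point with $y\ne0$. Hence
\begin{equation}\label{eq:W}
W_v(D)=\{D(x-\theta) : x\in\Q_v,\ Df(x)\in\Q_v^{*2}\}.
\end{equation}
All these classes have square norm.

For a prime $p\nmid2\Delta$, let $n_p$ be the number of irreducible factors of $f$ modulo $p$. Then $L_p$ is a product of $n_p$ unramified extensions of $\Q_p$. Since $E_D(\Q_p)$ has a subgroup of finite index isomorphic to $\Z_p$ \cite[VII.6.3]{silverman}, we have
\begin{equation}\label{eq:order}
\#W_p(D)=\#E_D(\Q_p)[2]=2^{n_p-1}.
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lem:local}
Let $p\nmid2\Delta$.
\begin{enumerate}
\item[\rm(a)] If $p\nmid D$, then $W_p(D)$ is the group of classes of units of $L_p$ with square norm.
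\item[\rm(b)] If $p\mid D$ and $n_p=3$, then for each nontrivial $\gamma\in W_p(D)$ exactly two of $\gamma_1,\gamma_2,\gamma_3$ have odd valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=D(x-\theta)$ be a nontrivial class in (\ref{eq:W}). If $x\notin\Z_p$, then $1-\theta/x$ is a square, so $\gamma\sim Dx$. Its norm $(Dx)^3$ is a square, so $\gamma\sim1$, a contradiction. Thus $x\in\Z_p$. As $f$ is separable modulo $p$, either $x-\theta$ is a unit, or it is a non-unit in exactly one factor of $L_p$. In the latter case that factor is $\Q_p$, and the valuation there is $\ord_pf(x)$. Since $\ord_p f(x)\equiv\ord_pD\pmod 2$, this proves (b), and shows in case (a) that $\gamma$ is the class of a unit.

There are $2^{n_p}$ classes of units. Half of them have square norm, because a non-square $u\in\Z_p^*$ has norm $u^3$. Now (a) follows from (\ref{eq:order}).
\end{proof}

Call $D$ \emph{admissible} if it is positive and is a square in $\Q_q$ for every prime $q\mid2\Delta$. Such a $D$ is prime to $2\Delta$, and
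\begin{equation}\label{eq:same}
W_v(D)=W_v(1)\quad\text{unless $v$ is a prime dividing $D$ with $n_v>1$.}
\end{equation}
Indeed, this follows from (\ref{eq:W}) if $v\mid2\Delta\infty$, from (\ref{eq:order}) if $n_v=1$, and from Lemma \ref{lem:local}(a) if $v\nmid2\Delta D\infty$.

We can now outline the proof. If $p$ is an admissible prime, the local conditions for $E$ and $E_p$ differ only at $p$. So for $\eta\in\Sel(E)$ and $\gamma\in\Sel(E_p)$, the product $\eta\gamma$ satisfies all of them away from $p$. A conic attached to $\eta\gamma$ then has points away from $p$, and therefore also at $p$. For a well chosen $p$, this forces $\gamma$ to be trivial at $p$, and $\Sel(E_p)$ is a proper subgroup of $\Sel(E)$. Once one twist has small Selmer group, (\ref{eq:same}) supplies many others.

\section{Lemmas}\label{sec:lemmas}

We rely on two classical theorems. The first is quadratic reciprocity over $\Q$, which we also use in the following form \cite[Ch.~IV, \S3.2]{serre}: \emph{a nondegenerate ternary quadratic form over $\Q$ that has a nontrivial zero over $\Q_v$ for every place $v\ne p$ has one over $\Q_p$.}

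The second is Landau's prime ideal theorem \cite[Theorem 8.9]{MV}: \emph{a number field $K$ has $X/\log X+O(X/\log^2X)$ prime ideals of degree one and norm at most $X$.} It implies that for every non-square $c\in K^*$,
\begin{equation}\label{eq:mean}
\sum_{\deg\gp=1,\ N\gp\le X}\leg{c}{\gp}=O(X/\log^2X),
\end{equation}
because exactly $1+\leg{c}{\gp}$ primes of degree one of $K(\sqrt c)$ lie over $\gp$. Here and below, finitely many $\gp$ are discarded.

\begin{lemma}\label{lem:conic}
Let $p\nmid2\Delta$ have $n_p=3$, and let $z_1,z_2,z_3\in\Z_p$ be the roots of $f$, in any order. Suppose that $\gamma\in L^*$ lies in $W_v(1)$ for all $v\ne p$, that $\gamma_1$ and $\gamma_2$ have odd valuation, and that $\gamma_3$ has even valuation. Then $\gamma_1\gamma_2\sim-f'(z_1)f'(z_2)$ in $\Q_p^*$.
\end{lemma}

\begin{proof}
For $\xi\in L$, let $Q(\xi)$ be the coefficient of $\theta^2$ when $\gamma\xi^2$ is written in the basis $1,\theta,\theta^2$. This is a ternary quadratic form over $\Q$. For $v\neq p$, by (\ref{eq:W}) there are $\xi\in L_v^*$ and $x\in\Q_v$ with $\gamma\xi^2=x-\theta$, and then $Q(\xi)=0$. Over $\Q_p$, Lagrange interpolation gives
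$$Q(\xi)=\sum_{i=1}^3\frac{\gamma_i}{f'(z_i)}\,\xi_i^2.$$
So $Q$ is nondegenerate, and by reciprocity it has a nontrivial zero over $\Q_p$.

The $f'(z_i)$ are units. After rescaling the variables, $Q$ therefore becomes $pu_1\xi_1^2+pu_2\xi_2^2+u_3\xi_3^2$ with $u_i\in\Z_p^*$. A primitive zero in $\Z_p^3$ has $p\mid\xi_3$. Hence $u_1\xi_1^2+u_2\xi_2^2\equiv0\pmod p$ with $\xi_1,\xi_2$ not both divisible by $p$. Thus $-u_1u_2$ is a square, which is the assertion.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $\alpha,\beta\in L^*/L^{*2}$ be distinct nontrivial classes with square norm. There are an admissible prime $p$ with $n_p=3$ and an ordering of the roots of $f$ in $\Z_p$ such that $\alpha_1$ is a square in $\Q_p$, while $\beta_1$, $\alpha_2$ and $\alpha_3$ are not.
\end{lemma}

\begin{proof}
Let $z_1,z_2,z_3$ be the roots of $f$ in $\overline\Q$. The field
$$M=\Q(z_i)\big(\sqrt{-1},\ \sqrt q : q\mid2\Delta\big)$$
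contains $\sqrt\Delta$, so it contains all three roots and does not depend on $i$.

Suppose that $\gamma\in L^*$ has square norm and that $\gamma_i$ is a square in $M$. By Kummer theory, $\gamma\in dL^{*2}$ for some $d\in\Q^*$. Taking norms shows that $d^3$ is a rational square, so $\gamma\in L^{*2}$. Consequently none of
$$\alpha_2,\qquad\alpha_1\alpha_2\sim\alpha_3,\qquad\beta_1,\qquad\alpha_1\beta_1=(\alpha\beta)_1$$
is a square in $M$. This says that neither $\alpha_2$ nor $\beta_1$ is a square in $K=M(\sqrt{\alpha_1})$.

By (\ref{eq:mean}), the mean value of
$$\left(1-\leg{\alpha_2}{\gp}\right)\left(1-\leg{\beta_1}{\gp}\right)$$
over the primes $\gp$ of degree one of $K$ is $2$ if $\alpha_2\beta_1$ is a square in $K$, and $1$ if not. So both symbols equal $-1$ for infinitely many $\gp$. Take one lying over a prime $p\nmid2\Delta$ that is unramified in $K$. It gives an embedding $K\subset K_\gp=\Q_p$. Hence $n_p=3$, and in $\Q_p$ the element $\alpha_1$ is a square while $\beta_1$, $\alpha_2$ and $\alpha_3\sim\alpha_1\alpha_2$ are not.

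Finally, $-1$ and all primes $q\mid2\Delta$ are squares in $\Q_p$. By quadratic reciprocity, $p\equiv1\pmod8$ and $\leg pq=1$ for all odd $q\mid\Delta$. So $p$ is admissible.
\end{proof}

Let $P$ be the set of primes $p\nmid2\Delta$ with $n_p=1$, and let $\mathcal N$ be the set of square-free products of primes in $P$. Write $m*n$ for the square-free part of $mn$. Under this operation the square-free integers form a group, and $\mathcal N$ is a subgroup.

\begin{lemma}\label{lem:count}
The number of admissible $D\in\mathcal N$ with $D<X$ is $\gg X/(\log X)^\kappa$.
\end{lemma}

\begin{proof}
For $p\nmid2\Delta$, let $r_p$ be the number of primes of degree one of $L$ over $p$. For $n_p=1,2,3$ we have $r_p=0,1,3$ and $\leg\Delta p=1,-1,1$, respectively. So the indicator function of $P$ is $\frac13\big(2+\leg\Delta p-r_p\big)$. The prime ideal theorem and (\ref{eq:mean}) give
\begin{equation}\label{eq:P}
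\#\{p\in P : p\le X\}=(1-\kappa)X/\log X+O(X/\log^2X).
\end{equation}
By partial summation, $\sum_{p\le Y,\,p\notin P}1/p=\kappa\log\log Y+O(1)$. Therefore
$$\log Y\ll\sum_{\substack{n\le Y\\ n\text{ square-free}}}\frac1n
\le\prod_{\substack{p\le Y\\ p\notin P}}\Big(1+\frac1p\Big)\sum_{\substack{m\le Y\\ m\in\mathcal N}}\frac1m
\ll(\log Y)^\kappa\sum_{\substack{m\le Y\\ m\in\mathcal N}}\frac1m.$$
Take $Y=X^{1/3}$. The products $mp$ with $m\in\mathcal N$, $m\le Y$, $p\in P$ and $Y<p\le X/m$ are distinct elements of $\mathcal N$. By (\ref{eq:P}), each $m$ gives $\gg X/(m\log X)$ of them. Summing over $m$, we find $\gg X/(\log X)^\kappa$ elements of $\mathcal N$ up to $X$.

The admissible elements of $\mathcal N$ are the kernel of its map to the finite group $\prod_{q\mid2\Delta}\Q_q^*/\Q_q^{*2}$. Fix coset representatives $c_1,\dots,c_k$ for this kernel, all less than some $C$. Every $n\in\mathcal N$ with $n\le X/C$ equals $c_j*D$ for some $j$ and some admissible $D=c_j*n<X$. Each $D$ arises from at most $k$ values of $n$, and the lemma follows.
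\end{proof}

\section{Proof}\label{sec:proof}

We first lower the Selmer rank; compare \cite[Proposition 5.2]{MR}.

\begin{proposition}\label{prop:drop}
If $\dim\Sel(E)\ge2$, then $\dim\Sel(E_p)=\dim\Sel(E)-2$ for some prime $p$.
\end{proposition}

\begin{proof}
Choose distinct nontrivial $\alpha,\beta\in\Sel(E)$, and let $p$ be given by Lemma \ref{lem:prime}. By (\ref{eq:same}), $W_v(p)=W_v(1)$ for all $v\neq p$.

We claim that every $\gamma\in\Sel(E_p)$ is trivial at $p$. If not, by Lemma \ref{lem:local}(b) we can write $\{1,2,3\}=\{i,j,k\}$ so that $\gamma_i,\gamma_j$ have odd valuation and $\gamma_k$ has even valuation. By the choice of $p$, there is $\eta\in\{\alpha,\beta\}$ such that $\eta_k$ is not a square in $\Q_p$. All three components of $\eta$ have even valuation, by Lemma \ref{lem:local}(a). So Lemma \ref{lem:conic} applies to both $\gamma$ and $\eta\gamma$, and gives
$$\gamma_i\gamma_j\sim-f'(z_i)f'(z_j)\sim\eta_i\eta_j\,\gamma_i\gamma_j.$$
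Hence $\eta_k\sim\eta_i\eta_j\sim1$. This contradiction proves the claim.

By the claim and (\ref{eq:selmer}), $\Sel(E_p)$ is the kernel of $\Sel(E)\to W_p(1)$. The group $W_p(1)$ has order $4$, and the images of $\alpha$ and $\beta$ in it are distinct and nontrivial. So the kernel has index $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a square-free $c$ for which $\dim\Sel(E_c)$ is least, and let $E'\cong E_c$ be the curve $y^2=x^3+ac^2x+bc^3$. Its cubic is irreducible of discriminant $c^6\Delta$, so everything above applies to $E'$, with the same $\kappa$. Since $E'_D\cong E_{c*D}$, Proposition \ref{prop:drop} and minimality give $\dim\Sel(E')\le1$.

Lemma \ref{lem:count}, applied to $E'$, provides $\gg X/(\log X)^\kappa$ admissible $D\in\mathcal N$ with $D<X/|c|$. For each of them, (\ref{eq:selmer}) and (\ref{eq:same}) give $\Sel(E'_D)=\Sel(E')$. The integers $c*D$ are distinct, square-free and less than $X$ in absolute value, and they satisfy $\dim\Sel(E_{c*D})\le1$.
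\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By modularity and \cite[Theorem 1.5]{monsky}, the root number $w(E_D)$ is $(-1)^{\dim\Sel(E_D)}$, as $E_D(\Q)[2]=0$. Let $N$ be the conductor of $E$. For a fundamental discriminant $d$ prime to $N$, with quadratic character $\chi_d$, one has $w(E_d)=\chi_d(-N)w(E)$. Taking $d=-q$ with $q\equiv-1\pmod{8N}$ prime, we see that both parities of $\dim\Sel(E_D)$ occur.

Given $r\in\{0,1\}$, choose $c$ in the preceding proof to minimize $\dim\Sel(E_c)$ among the dimensions congruent to $r$ modulo $2$. By Proposition \ref{prop:drop} the minimum is $r$, and the count is unchanged.

Finally, $\dim\Sel(E_D)=\rank E_D(\Q)+\dim\sha(E_D)[2]$, and the last term is even when $\sha(E_D)$ is finite \cite{cassels}. So Selmer rank $1$ then forces $\rank E_D(\Q)=1$ and $\sha(E_D)[2]=0$.
\end{proof}

\end{document}
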